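\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{result}{Result}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prp}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\mx}{\mathfrak{m}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Db}{\mathsf{D}^{\mathsf b}(\operatorname{\mathsf{rep}}\Lambda)}
\newcommand{\ora}[1]{\overrightarrow{#1}}
\newcommand{\ola}[1]{\overleftarrow{#1}}
\DeclareMathOperator{\gr}{gr}
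\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[The derived category of the Gelfand quiver]{The derived category of the Gelfand quiver\\ via refinement of filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Burban and Gnedin have classified the indecomposable objects of the bounded derived category of nilpotent representations of the Gelfand quiver by band and string complexes. Their proof rests on Bondarenko's solution of a matrix problem. We give a short direct proof, valid over every field, which uses no theory of matrix problems. A complex is encoded by a filtered vector space with an idempotent. One linear algebra lemma shows that the filtration can be refined without losing information, and when no further refinement is possible the bands and strings can be read off.
\end{abstract}

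\maketitle

\section{Introduction}

At the International Congress of 1970, Gelfand \cite{Ge} asked for the indecomposable finite-dimensional nilpotent representations of the quiver
\begin{equation}\label{eq:quiver}
\begin{tikzcd}
{-} \arrow[r, bend left, "b_-"] & \star \arrow[l, bend left, "a_-"] \arrow[r, bend right, "a_+"'] & {+} \arrow[l, bend right, "b_+"']
\end{tikzcd}
\qquad b_-a_-=b_+a_+ .
\end{equation}
Over $\mathbb C$, the nilpotent representations describe the principal block of Harish-Chandra modules for $\mathrm{SL}_2(\mathbb R)$. The corresponding question for $\mathrm{SL}_2(\mathbb C)$ had been settled by Gelfand and Ponomarev \cite{GP}. Nazarova and Roiter \cite{NR} turned Gelfand's question into a matrix problem and showed that it is tame. Complete answers are due to Bondarenko \cite{Bo} and Crawley-Boevey \cite{CB}; see also Deng \cite{De}.

Burban and Drozd \cite{BD} found that the derived category leads to a matrix problem of the same kind. Building on this, Burban and Gnedin \cite{BG} recently gave an explicit list of its indecomposable objects. They pass from complexes to gluing triples and then to representations of a bunch of semichains, quote Bondarenko's canonical forms, and convert these forms back into complexes. The hard step lies in Bondarenko's theorem. The known alternative is the classification of clans and clannish algebras by functorial filtrations \cite{CB,BC}, which is also a substantial theory.

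In this article we prove the theorem of Burban and Gnedin without either of these. Apart from basic facts on minimal complexes, recalled in Subsection~\ref{sub:minimal}, the proof uses only linear algebra.

\subsection*{Main results}
Let $\kk$ be any field, and let $\Db$ be the bounded derived category of finite-dimensional nilpotent $\kk$-linear representations of \eqref{eq:quiver}. A \emph{string} consists of a degree, a finite word and at most two signs. A \emph{band} consists of a degree, a periodic word and an indecomposable invertible matrix. Every band or string $\omega$ defines a complex $X_\bullet(\omega)$. The precise definitions, and the equivalence relation on these data, are given in Section~\ref{sec:complexes}.

\begin{result}[Theorem~\ref{thm:main}; Burban--Gnedin]\label{res:A}
The complexes $X_\bullet(\omega)$, with $\omega$ running through the bands and strings up to equivalence, form a complete and irredundant list of the indecomposable objects of $\Db$.
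\end{result}

We deduce this from a statement about a filtered vector space which carries an idempotent and whose graded pieces are identified in pairs. We call such a structure a \emph{representation of an alphabet}.

\begin{result}[Theorem~\ref{thm:frames}]\label{res:B}
Isomorphism classes of representations of an alphabet correspond bijectively, and compatibly with direct sums, to isomorphism classes of local systems on a certain disjoint union of paths and cycles.
\end{result}

A local system on a cycle is a vector space with an automorphism. A local system on a path is a vector space with two idempotents, one for each end.

\subsection*{Outline and approach}
Section~\ref{sec:reduce} attaches a representation of an alphabet to each minimal complex, by means of the Smith normal form. Section~\ref{sec:refine} proves Result~\ref{res:B} and is the core of the article. The idempotent singles out certain subspaces in each graded piece, and we insert them into the filtration one at a time. By Lemma~\ref{lem:lift}, such a step loses no information. There is only one kind of step, and all classes of bands and strings are treated at once. Section~\ref{sec:complexes} defines the complexes $X_\bullet(\omega)$ by a single conjugation formula and states Result~\ref{res:A}. Section~\ref{sec:proof} proves it by reading off their local systems.

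The results themselves are known: Result~\ref{res:B} is a reformulation of a case of the classifications in \cite{Bo,CB}. Several ideas of the proof also have a history. Reducing a problem to another one of the same shape goes back to \cite{NR}. The closest model for Section~\ref{sec:refine} is the classification of representations of \emph{nets} by Haiden, Katzarkov and Kontsevich \cite[\S4.2]{HKK}, which recasts \cite{NR} in terms of pairs of filtrations and involves no idempotent. Refining a flag until it stabilizes is also the method of Lusztig \cite{Lu}, after B\'edard, and of Moonen and Wedhorn \cite{MW}. The ordering of words comes from \cite{GP,CB}, and the relative position of a flag and an idempotent is classical \cite{MO}. Our contribution is to carry the idempotent through the refinement, by an explicit lifting formula, in a way that leaves the underlying graph and local system unchanged.

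\subsection*{Main notation}
We put $R=\kk[[t]]$ and $\mx=tR$. The completed path algebra of \eqref{eq:quiver} is the Gelfand order
\[
\Lambda=\begin{pmatrix}R&\mx&\mx\\ R&R&\mx\\ R&\mx&R\end{pmatrix},
\]
and $\operatorname{\mathsf{rep}}\Lambda$ is its category of finite-dimensional left modules. The three columns of $\Lambda$ are the indecomposable projectives $P_\star$, $P_+$, $P_-$. Differentials lower the degree by one.

\section{Reduction to filtered vector spaces}\label{sec:reduce}

In this section we show that a minimal complex is determined by its top, together with a filtration, a pairing of the graded pieces and an idempotent. This replaces the gluing triples of \cite{BD,BG}.

\subsection{Representations of an alphabet}

\begin{dfn}
An \emph{alphabet} is a poset $\fA$ which is a disjoint union of mutually incomparable chains, together with a fixed-point-free involution $a\mapsto\bar a$. A \emph{representation} $M=(V,F,\phi,e)$ of $\fA$ consists of the following data.
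\begin{enumerate}
\item A finite-dimensional vector space $V$ with subspaces $F_a$, $a\in\fA$, which admit a \emph{splitting}: a decomposition $V=\bigoplus_aV_a$ with $F_a=\bigoplus_{b\le a}V_b$. We write $F_{<a}=\sum_{b<a}F_b$ and $\gr_a=F_a/F_{<a}$.
\item Isomorphisms $\phi_a\colon\gr_a\to\gr_{\bar a}$ with $\phi_{\bar a}=\phi_a^{-1}$.
\item An idempotent $e\in\End V$ preserving $\sum_{a\in C}F_a$ for each maximal chain $C$.
\end{enumerate}
A morphism is a linear map which respects each $F_a$, commutes with $e$, and commutes with $\phi$ on the graded pieces.
\end{dfn}

Note that $e$ need not preserve the individual subspaces $F_a$.

The alphabet $\fA_\Lambda$ has the letters $(i,\pi,h)$ with \emph{degree} $i\in\Z$, \emph{type} $\pi\in\{\star,\diamond\}$ and $h\in\Z\setminus\{0\}$. The letters with given $(i,\pi)$ form a chain, ordered according to $h$ by
\begin{equation}\label{eq:order}
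1<2<3<\dots<-3<-2<-1 .
\end{equation}
For $n>0$ the involution exchanges $(i,\pi,-n)$ and $(i-1,\pi',n)$, where $\pi'=\pi$ if and only if $n$ is even.

\subsection{Minimal complexes}\label{sub:minimal}
We use the following standard facts. Since $\Lambda$ is module-finite over $R$, the category $\Db$ is equivalent to the bounded derived category of complexes of finitely generated $\Lambda$-modules with finite-dimensional homology \cite[Lemma 2.5]{IR}. The ring $\Lambda$ is semiperfect, and it has global dimension two because $\operatorname{rad}P_\pm\cong P_\star$ and $\operatorname{rad}P_\star\cong(P_+\oplus P_-)/P_\star$. Hence every object is represented by a bounded complex of finitely generated projectives which is \emph{minimal}, meaning that its differential has image in the radical. This complex is unique up to isomorphism of complexes.

A morphism $P_v\to P_{v'}$ is multiplication by an element of $R$ if $v'\in\{v,\star\}$, and by an element of $\mx$ otherwise. Put $t=u^2$, multiply the morphisms $P_\pm\to P_\star$ by $u$, and divide the morphisms $P_\star\to P_\pm$ by $u$. This rescaling respects composition, and it gives the following description of projective modules.

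A projective module is a vector space $V=V_\star\oplus V_+\oplus V_-$ of multiplicities. Let $e$ be the projection onto $V_+$. Declare $V_\diamond=V_+\oplus V_-$ to be even, and $V_\star$ and $u$ to be odd. Then the morphisms are exactly the parity-preserving $\kk[[u]]$-linear maps $V[[u]]\to V'[[u]]$ whose constant term commutes with $e$. The radical morphisms are those with constant term zero.

A minimal complex is therefore a finite-dimensional space $V=\bigoplus_{i,\pi}V_{i,\pi}$, a homogeneous idempotent $e$ vanishing in type $\star$, and a parity-preserving differential $\partial$ on $V[[u]]$ which is divisible by $u$. Here and below, \emph{homogeneous} refers to both degree and parity. The homology over $\Lambda$ is finite-dimensional if and only if it is $R$-torsion, that is, if and only if $\partial$ becomes exact when $u$ is inverted. We assume this from now on.

\begin{lem}\label{lem:bars}
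The complex $V[[u]]$ is a direct sum of \emph{bars}: subcomplexes with a homogeneous basis $v,y$ such that $\partial v=u^ny$ for some $n\ge1$, the \emph{length} of the bar.
\end{lem}

\begin{proof}
If $V\ne0$, then $\partial\neq0$. Write $\partial=u^n\delta$ with $\delta$ not divisible by $u$. Choose a homogeneous $v$ such that $y=\delta v$ has non-zero constant term, and a homogeneous $\kk[[u]]$-linear form $\chi$ with $\chi(y)=1$. As $\delta^2=0$, the subcomplex $\ker\chi\cap\ker\chi\delta$ is a complement to $\langle v,y\rangle$. Now use induction on the rank.
\end{proof}

\subsection{The representation of a minimal complex}
For $n\ge1$ consider the homogeneous subspaces
\[
F_n=\{y(0)\mid u^ny\in\im\partial\},\qquad F_{-n}=\{v(0)\mid\partial v\in u^nV[[u]]\}
\]
of $V$, and put $F_0=0$. Given a decomposition into bars, $F_n$ is spanned by the vectors $y(0)$ of the bars of length at most $n$. Likewise, $F_{-n}$ is spanned by all the $y(0)$ together with the $v(0)$ of the bars of length at least $n$. So these vectors split the filtration $F_{(i,\pi,h)}=F_h\cap V_{i,\pi}$. Moreover, the rule $v(0)\mapsto(u^{-n}\partial v)(0)$ induces an isomorphism $\phi\colon F_{-n}/F_{-n-1}\to F_n/F_{n-1}$, which sends $v(0)$ to $y(0)$ in each bar of length $n$.

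We obtain a representation $\FF(X_\bullet)=(V,F,\phi,e)$ of $\fA_\Lambda$. Taking constant terms of chain maps makes $\FF$ an additive functor on minimal complexes.

\begin{prp}\label{prp:reduce}
The functor $\FF$ induces a bijection from the isomorphism classes of objects of $\Db$ to those of representations of $\fA_\Lambda$ in which $e$ vanishes on the chains of type $\star$.
\end{prp}

\begin{proof}
Given such a representation, choose a splitting. Let $\partial$ be $u^n\phi$ on the summands with $h=-n<0$, and zero on the others. This defines a preimage under $\FF$.

A chain map with invertible constant term is invertible. So it remains to lift a morphism $g_0\colon\FF(X_\bullet)\to\FF(X'_\bullet)$ to a chain map $g$, and we can do this bar by bar. Let $\partial v=u^ny$ be a bar of $X_\bullet$. Since $g_0v(0)\in F'_{-n}$, there are $v',y'$ with $v'(0)=g_0v(0)$ and $\partial v'=u^ny'$. Since $g_0$ commutes with $\phi$, we have $g_0y(0)-y'(0)\in F'_{n-1}$. Thus there are $v'',y''$ with $y''(0)=g_0y(0)-y'(0)$ and $\partial v''=u^{n-1}y''$. All these elements can be chosen homogeneous. Put $g(v)=v'+uv''$ and $g(y)=y'+y''$. Then $g$ is a chain map with constant term $g_0$.
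\end{proof}

\section{The refinement method}\label{sec:refine}

In this section $\fA$ is an arbitrary alphabet. We introduce frames and local systems, state Theorem~\ref{thm:frames}, and prove it by refining the filtration.

\subsection{Itineraries, frames and local systems}
An \emph{itinerary} is a periodic sequence $\xi=(\xi_n)_{n\in\Z}$ of letters in which $\xi_{n+1}$ is comparable with $\overline{\xi_n}$ for all $n$. The set $\Omega$ of itineraries carries two involutions
\[
(r\xi)_n=\overline{\xi_{-n}},\qquad (s\xi)_n=\overline{\xi_{-n-1}},
\]
and $sr$ is the shift: $(sr\xi)_n=\xi_{n+1}$. We order itineraries lexicographically by $(\xi_0,\xi_1,\dots)$. Two itineraries are comparable whenever their letters at position $0$ are. In particular, $\xi$ and $s\xi$ are always comparable.

Itineraries arise as follows. Take a finite set with involutions $r,s$ and a labelling $c$ by letters, such that $c(rz)=\overline{c(z)}$ and $c(sz)$ is comparable with $c(z)$. Then
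\begin{equation}\label{eq:itin}
\xi(z)=\bigl(c((sr)^nz)\bigr)_{n\in\Z}
\end{equation}
is an itinerary, and the map $z\mapsto\xi(z)$ commutes with $r$ and $s$.

\begin{dfn}
A \emph{local system} $L$ consists of vector spaces $L_\xi$, $\xi\in\Omega$, of finite total dimension, together with
\begin{itemize}
\item isomorphisms $\phi_\xi\colon L_\xi\to L_{r\xi}$ with $\phi_{r\xi}=\phi_\xi^{-1}$,
\item an isomorphism $\psi_\xi\colon L_\xi\to L_{s\xi}$ whenever $\xi<s\xi$,
\item an idempotent $\psi_\xi\in\End L_\xi$ whenever $\xi=s\xi$.
\end{itemize}
A \emph{frame} of a representation $M$ is a decomposition $V=\bigoplus_{\xi\in\Omega}V_\xi$ such that:
\begin{itemize}
\item[(F1)] $F_a=\bigoplus_{\xi_0\le a}V_\xi$, so that we may identify $\gr_a=\bigoplus_{\xi_0=a}V_\xi$;
\item[(F2)] $\phi(V_\xi)=V_{r\xi}$;
\item[(F3)] $V_\xi+V_{s\xi}$ is $e$-invariant, and for $\xi<s\xi$ the component $V_\xi\to V_{s\xi}$ of $e$ is bijective.
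\end{itemize}
A frame defines a local system: $L_\xi=V_\xi$, with $\phi_\xi$ given by $\phi$, and with $\psi_\xi$ the component $V_\xi\to V_{s\xi}$ of $e$ for $\xi\le s\xi$.
\end{dfn}

The \emph{support} $\{\xi\mid V_\xi\ne0\}$ of a frame is invariant under $r$ and $s$. Every local system $L$ comes from a framed representation $M_L$. Indeed, take $V_\xi=L_\xi$, and let $e$ act on $L_\xi$ by $\psi_\xi$ if $\xi\le s\xi$ and by the identity if $\xi>s\xi$.

\begin{thm}\label{thm:frames}
Every representation has a frame. Two framed representations are isomorphic if and only if their local systems are isomorphic.
\end{thm}

\subsection{Canonical subspaces}
For comparable letters $a,b$, let $N_{a,b}\subseteq\gr_a$ be the image of
\[
F_a\cap e^{-1}(F_b)\quad\text{if }b\ge a,\qquad\qquad F_a\cap e(F_b)\quad\text{if }b<a .
\]
These subspaces depend only on $(V,F,e)$, and they increase with $b$. In a frame, $N_{a,b}$ is the sum of the $V_\xi$ with $\xi_0=a$ and $(s\xi)_0\le b$. We need this in a slightly more general form.

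\begin{lem}\label{lem:N}
Let $V=\bigoplus_zV_z$, where the index set has an involution $s$ and a labelling $c$ with $c(z)$ and $c(sz)$ comparable. Assume that $F_a=\bigoplus_{c(z)\le a}V_z$, that each $V_z+V_{sz}$ is $e$-invariant, and that the component $V_z\to V_{sz}$ of $e$ is bijective when $c(z)<c(sz)$. Then $N_{a,b}$ is the sum of the $V_z$ with $c(z)=a$ and $c(sz)\le b$.
\end{lem}

\begin{proof}
By additivity we may assume $V=V_z+V_{sz}$, with $p=c(z)\le q=c(sz)$. If $p=q$, then $N_{p,b}$ is $V$ for $b\ge p$ and zero for $b<p$. Let $p<q$. Then $F_p=V_z$, and $e$ maps $V_z$ isomorphically onto a complement of $F_{<q}=V_z$ in $F_q=V$. Hence $N_{p,b}$ is $\gr_p$ for $b\ge q$ and zero otherwise, while $N_{q,b}$ is $\gr_q$ for $b\ge p$ and zero otherwise.
\end{proof}

The next lemma is the key to the whole proof.

\begin{lem}\label{lem:lift}
Let $N=N_{a,b}$, and let $\nu\in\End(\gr_a)$ satisfy $\im\nu\subseteq N\subseteq\ker\nu$. Then there is $g\in\End V$ which commutes with $e$, preserves the filtration, and induces $\nu$ on $\gr_a$ and zero on all other graded pieces.
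\end{lem}

\begin{proof}
We work in the summand of $V$ belonging to the chain of $a$, and extend by zero. For any linear map $\rho$, the map
\[
g=e\rho+\rho e-\rho
\]
commutes with $e$, since $eg=e\rho e=ge$. We shall choose $\rho$ so that $g=g_1+g_2$, where
\begin{itemize}
\item $g_1$ has image in $F_a$, kills $F_{<a}$ and induces $\nu$ on $\gr_a$;
\item $g_2$ has image in $F_b$ and kills $F_b$.
\end{itemize}
This suffices: both maps preserve the filtration, $g_1$ vanishes on $\gr_c$ for $c\ne a$, and $g_2$ vanishes on every $\gr_c$.

Let $b\ge a$. The space $Z=F_a\cap e^{-1}(F_b)$ maps onto $N$, and $e$ induces an embedding of $\gr_a/N$ into $V/(F_b+eF_{<a})$. So there is a map $\rho\colon V\to Z$ which kills $F_b+eF_{<a}$ and for which $\rho e$ induces $\nu$. Take $g_1=\rho e$ and $g_2=(e-1)\rho$.

Let $b<a$. Then $e$ maps $Z=F_b\cap e^{-1}(F_a)$ onto $N$, and the inclusion of $F_a$ induces an embedding of $\gr_a/N$ into $V/(F_{<a}+eF_b)$. So there is a map $\rho\colon V\to Z$ which kills $F_{<a}+eF_b$ and for which $e\rho$ induces $\nu$. Take $g_1=e\rho$ and $g_2=\rho(e-1)$.
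\end{proof}

\subsection{One refinement step}
Fix comparable letters $a,b$. Let $\fA'$ be the alphabet obtained by replacing $a$ with two adjacent letters $a^0<a^1$, and $\bar a$ with two adjacent letters $\bar a^0<\bar a^1$. The involution exchanges $a^j$ and $\bar a^j$. Let $\pr\colon\fA'\to\fA$ be the projection.

A representation $M$ of $\fA$ has a \emph{refinement} $M'=(V,F',\phi',e)$ over $\fA'$. Writing $N=N_{a,b}$, it is defined by
\[
F'_{a^0}/F_{<a}=N,\qquad F'_{a^1}=F_a,\qquad F'_{\bar a^0}/F_{<\bar a}=\phi_a(N),\qquad F'_{\bar a^1}=F_{\bar a}.
\]
The other subspaces are unchanged, and $\phi'$ is induced by $\phi$.

\begin{prp}\label{prp:step}
We have $M_1\cong M_2$ if and only if $M_1'\cong M_2'$.
\end{prp}

\begin{proof}
Refinement is functorial, which gives one implication. For the other, transport of structure lets us assume $M_1'=M_2'$. Then $M_1$ and $M_2$ differ only in their maps $\phi^{(1)}_a$, $\phi_a^{(2)}$ and the inverses of these. The two maps agree on $N$ and induce the same map on $\gr_a/N$. Hence $\phi^{(1)}_a=\phi^{(2)}_a(1+\nu)$ with $\im\nu\subseteq N\subseteq\ker\nu$. Let $g$ be as in Lemma~\ref{lem:lift}. Then $1+g$ induces $1+\nu$ on $\gr_a$ and the identity on all other graded pieces, including $\gr_{\bar a}$. So it is an isomorphism $M_1\to M_2$.
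\end{proof}

An itinerary $\xi$ over $\fA$ is refined to an itinerary $\xi'$ over $\fA'$ as follows.
\begin{itemize}
\item If $\xi_n=a$, then $\xi'_n$ is $a^0$ when $\overline{\xi_{n-1}}\le b$, and $a^1$ otherwise.
\item If $\xi_n=\bar a$, then $\xi'_n$ is $\bar a^0$ when $\xi_{n+1}\le b$, and $\bar a^1$ otherwise.
\item All other letters are unchanged.
\end{itemize}
The map $\xi\mapsto\xi'$ is injective. It commutes with $r$ and with the shift, hence with $s$. We claim that
\begin{equation}\label{eq:orient}
\xi<s\xi\quad\Longrightarrow\quad\xi'<s\xi'.
\end{equation}
Put $\eta=s\xi$, and let $n\ge0$ be the first position with $\xi_n\ne\eta_n$. Then $\xi'_n<\eta'_n$, which settles the case $n=0$. If $n>0$, then also $\xi_{-1}=\overline{\eta_0}=\overline{\xi_0}=\eta_{-1}$. Now $\xi'_i$ depends only on $\xi_{i-1},\xi_i,\xi_{i+1}$, and it increases weakly with $\xi_{i+1}$. So $\xi'_i=\eta'_i$ for $0\le i<n-1$, and $\xi'_{n-1}\le\eta'_{n-1}$. This proves \eqref{eq:orient}.

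\begin{lem}\label{lem:framestep}
\begin{enumerate}
\item A frame of $M$ becomes a frame of $M'$, with the same spaces and maps, when each index $\xi$ is replaced by $\xi'$.
\item If $M'$ has a frame, then so does $M$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma~\ref{lem:N}, $N$ is the sum of the $V_\xi$ with $\xi'_0=a^0$. By (F2), $\phi_a(N)$ is then the sum of those with $\xi'_0=\bar a^0$. This gives (F1). Condition (F2) is inherited, and (F3) follows from \eqref{eq:orient}.

(2) Let $(V_\eta)$ be a frame of $M'$. Lemma~\ref{lem:N} applies to $(V,F,e)$ with the labelling $c(\eta)=\pr\eta_0$. It shows that $N$ is the sum of the $V_\eta$ with $\pr\eta_0=a$ and $\pr\overline{\eta_{-1}}\le b$. By the definition of $M'$, it is also the sum of the $V_\eta$ with $\eta_0=a^0$. So these two conditions agree on the support. Applying this to all shifts of $\eta$ and of $r\eta$, we get $\eta=(\pr\eta)'$ for every $\eta$ in the support.

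Hence the spaces $V_\xi:=V_{\xi'}$ decompose $V$. They satisfy (F1) for $M$, and (F3) by \eqref{eq:orient}. Use them to identify $\gr_a$ with $\gr_{a^0}\oplus\gr_{a^1}$, and similarly for $\bar a$. Let $\widetilde M$ be obtained from $M$ by replacing $\phi_a$ with $\phi'_{a^0}\oplus\phi'_{a^1}$, and $\phi_{\bar a}$ with the inverse of this map. Then $(V_\xi)$ is a frame of $\widetilde M$, and $\widetilde M'=M'$. By Proposition~\ref{prp:step} we have $M\cong\widetilde M$.
\end{proof}

\subsection{Stable representations}
We call $M$ \emph{stable} if each $N_{a,b}$ is zero or equal to $\gr_a$.

\begin{lem}\label{lem:stable}
A stable representation $M$ has a frame. Moreover, there is a local system $L$, depending only on the isomorphism class of $M$, such that $M\cong M_L$ and the local system of every frame of $M$ is isomorphic to $L$.
\end{lem}

\begin{proof}
We discard the letters with $\gr_a=0$, so that $\fA$ is finite. Put $N_{a,<b}=\sum_{c<b}N_{a,c}$. We have $N_{a,b}=\gr_a$ for the largest letter $b$ in the chain of $a$. Let $s(a)$ be the least $b$ with this property. By stability, it is the only $b$ with $N_{a,b}\ne N_{a,<b}$.

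Let $a<b$ and $Z=F_a\cap e^{-1}(F_b)$. The maps $v\mapsto v$ and $v\mapsto ev$ induce surjections
\[
Z\longrightarrow N_{a,b}/N_{a,<b},\qquad Z\longrightarrow N_{b,a}/N_{b,<a}.
\]
Both have the kernel $\bigl(F_{<a}\cap e^{-1}(F_b)\bigr)+\bigl(F_a\cap e^{-1}(F_{<b})\bigr)$. Hence $s(a)=b$ if and only if $s(b)=a$, so $s$ is an involution. When $s(a)=b$, the map $e$ induces an isomorphism $\psi_a\colon\gr_a\to\gr_b$. In this case choose $V_a\subseteq Z$ mapping isomorphically onto $\gr_a$, and put $V_b=eV_a$.

Let $s(a)=a$. The space $Z=F_a\cap e^{-1}(F_a)$ is $e$-invariant and maps onto $\gr_a$. The kernel $Z\cap F_{<a}$ is $e$-invariant too, because $N_{a,<a}=0$. So $e$ induces an idempotent $\psi_a$ on $\gr_a$. As $e$ is diagonalizable, the kernel has an $e$-invariant complement $V_a$ in $Z$.

The spaces $V_a$ split the filtration. Formula \eqref{eq:itin}, with $ra=\bar a$ and $c(a)=a$, attaches distinct itineraries $\xi(a)$ to the letters. The spaces $L_{\xi(a)}=\gr_a$ with the maps $\phi_a,\psi_a$ form a local system $L$, whose definition involves no choices. The spaces $V_{\xi(a)}=V_a$ form a frame which identifies $M$ with $M_L$.

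Finally, take any frame of $M$. By Lemma~\ref{lem:N}, each $\xi$ in its support satisfies $(s\xi)_0=s(\xi_0)$. Applied to the shifts of $r\xi$, this gives $\xi_{n+1}=s(\overline{\xi_n})$ for all $n$. Thus $\xi=\xi(a)$ for $a=\xi_0$, and $V_\xi$ maps isomorphically onto $\gr_a$. If $a\le s(a)$, then $V_\xi\subseteq F_a\cap e^{-1}(F_{s(a)})$, so $\psi_\xi$ corresponds to $\psi_a$. Hence the local system of this frame is isomorphic to $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}]
Put $\mu(M)=\dim V-\#\{a\mid\gr_a\ne0\}\ge0$. Refinement never increases $\mu$, and it decreases $\mu$ when $0\ne N_{a,b}\ne\gr_a$. We argue by induction, for all alphabets at once.

A stable $M$ has a frame by Lemma~\ref{lem:stable}. Otherwise $\mu(M')<\mu(M)$ for suitable $a,b$. Then $M'$ has a frame by induction, and so does $M$ by Lemma~\ref{lem:framestep}~(2).

Let $M_1$ and $M_2$ be framed. If both are stable, the second assertion follows from Lemma~\ref{lem:stable}. Otherwise refine both, choosing $a,b$ so that $\mu(M_1)+\mu(M_2)$ decreases. By Proposition~\ref{prp:step}, this does not affect whether the representations are isomorphic. By Lemma~\ref{lem:framestep}~(1), it does not affect whether the local systems are isomorphic. Induction completes the proof.
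\end{proof}

\section{Band and string complexes}\label{sec:complexes}

This section recalls the bands and strings of \cite[\S8]{BG} and states the classification theorem. The gluing rules of \cite{BG} take a short form in our language: edges are oriented by comparing itineraries, and the differential is obtained by one conjugation.

\subsection{Words and gluing diagrams}
An \emph{oriented number} is a symbol $\ora n$ or $\ola n$ with an integer $n\ge0$. We write $x^t$ for $x$ with its orientation reversed.

A \emph{finite word} is a sequence $w=(\alpha,x_1,\dots,x_\ell,\beta)$ of $\ell\ge1$ oriented numbers with ends $\alpha,\beta\in\{\star,\diamond\}$, subject to a condition on zeros stated below. Its opposite is $w^\op=(\beta,x_\ell^t,\dots,x_1^t,\alpha)$, and $w$ is \emph{symmetric} if $w=w^\op$. The word is \emph{usual}, \emph{special} or \emph{bispecial} when the number of ends $\diamond$ is $0$, $1$ or $2$.

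The power $v^m$ of a finite word is the concatenation of the $m$ words $v,v^\op,v,\dots$; it is defined when all ends to be joined are $\diamond$, and these ends are then omitted. The \emph{primitive root} of $w$ is the shortest $v$ with $w=v^m$ for some $m$, and $w$ is \emph{primitive} if $v=w$. A power with $m\ge2$ that has an end $\star$ must be of the form $vv^\op$. Hence special words are primitive, and a usual word is primitive if and only if it is asymmetric.

A \emph{periodic word} is a periodic sequence $w=(x_i)_{i\in\Z}$ of non-zero oriented numbers, of minimal period $\ell$, such that half of $x_1,\dots,x_\ell$ point to the right. We put $w_j=(x_{i+j})_i$ and $w^\op=(x_{1-i}^t)_i$. The word is \emph{symmetric} if $w_j=(w_j)^\op$ for some $j$.

Let $w$ be a word and $d\in\Z$. Put $d_0=d$, and let $d_i$ be $d_{i-1}-1$ if $x_i$ points to the right and $d_{i-1}+1$ otherwise. Write $d^\op=d_\ell$. The \emph{gluing diagram} of $(d,w)$ is
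\[
\begin{tikzcd}
& A_1 \arrow[d, dash, dotted] & A_2 \arrow[d, dash, dotted] & \cdots & A_{\ell-1} \arrow[d, dash, dotted] & A_\ell\\
B_0 \arrow[ur, dash, "x_1"] & B_1 \arrow[ur, dash, "x_2"] & B_2 & \cdots & B_{\ell-1} \arrow[ur, dash, "x_\ell"] &
\end{tikzcd}
\]
The solid lines are \emph{arrows}, directed like the $x_i$, and the dotted lines are \emph{gluing edges}. If $w$ is periodic, indices are read modulo $\ell$, and one more gluing edge joins $A_0=A_\ell$ to $B_0$. The vertices $A_i$ and $B_i$ have degree $d_i$. The ends $B_0$ and $A_\ell$ of a finite diagram have types $\alpha$ and $\beta$, and all other vertices have type $\diamond$.

An arrow with number $n$ has \emph{length} $2n-1$ if it goes from type $\star$ to type $\diamond$, length $2n+1$ if it goes from $\diamond$ to $\star$, and length $2n$ otherwise. The condition on zeros is that all lengths be positive. In other words, $0$ may occur only on an arrow from $\diamond$ to $\star$.

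\begin{dfn}
Let $d\in\Z$ and $\varepsilon,\varepsilon_1,\varepsilon_2\in\{+,-\}$. A \emph{string} is one of the following:
\begin{enumerate}
\item $(d,w)$ with $w$ usual and asymmetric;
\item $(d,w,\varepsilon)$ with $w$ special;
\item $(d,\varepsilon_1,w,\varepsilon_2)$ with $w$ bispecial.
\end{enumerate}
A \emph{band} is a triple $(d,w,J)$, where $w$ is periodic and $J$ is an indecomposable invertible matrix over $\kk$, taken up to similarity. If $w$ is symmetric, we require $1+J$ to be invertible.
\end{dfn}

If $\kk$ is algebraically closed, then $J$ is a Jordan block of size $m$ with eigenvalue $\lambda\ne0$, where $\lambda\ne-1$ for symmetric $w$. This is the band $(d,w,m,\lambda)$ of \cite{BG}.

\subsection{Definition of the complexes}\label{sub:def}
Let $\omega$ be a band or string.

\subsubsection*{Projectives}
Each vertex of type $\diamond$ gets a sign. An end of type $\diamond$ in a special string gets $\varepsilon$. Apart from this, and unless $\omega$ is bispecial, $A_i$ gets $+$ and $B_i$ gets $-$. For a bispecial string write $w=v^m$ with $v$ primitive. In each copy of $v$, the left and right ends get $\varepsilon_1$ and $\varepsilon_2$, the inner $A_i$ get $+$, and the inner $B_i$ get $-$. In each copy of $v^\op$, the left and right ends get $-\varepsilon_2$ and $-\varepsilon_1$, the inner $A_i$ get $-$, and the inner $B_i$ get $+$. In all cases a gluing edge joins opposite signs.

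We place $P_\star$ at each vertex of type $\star$, and $P_\pm$ at each vertex of sign $\pm$. For a band we take as many copies as $J$ has rows. The sum of these modules, graded by degree, underlies $X_\bullet(\omega)$.

\subsubsection*{Orientations}
For a vertex $z$, let $rz$ be the other end of its arrow. Let $sz$ be the other end of its gluing edge, with $sz=z$ if there is none. Suppose that $z$ has degree $i$ and type $\pi$, and that its arrow has length $n$. We label $z$ by the letter $(i,\pi,-n)$ of $\fA_\Lambda$ if it is the source of the arrow, and by $(i,\pi,n)$ if it is the target. Then \eqref{eq:itin} defines an itinerary $\xi(z)$.

We direct the $i$-th gluing edge downwards, from $A_i$ to $B_i$, if $\xi(A_i)\ge\xi(B_i)$, and upwards otherwise. So the tail of an edge never has a smaller itinerary than its head.

\subsubsection*{The differential}
Let $\partial^0$ be the block matrix with the entry $t^n$ for each arrow with number $n$. Let $G$ be the block matrix which, for each $i$, maps the head of the $i$-th gluing edge to its tail by $(-1)^{d_i}C_i$. Here $C_i=1$, except that for a band we put $C_0=J$ if the $0$-th edge points upwards and $C_0=J^{-1}$ if it points downwards. Then $G^2=0$, and we define
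\begin{equation}\label{eq:diff}
\partial=(1+G)\,\partial^0\,(1+G)^{-1}=\partial^0-\partial^0G+G\partial^0-G\partial^0G .
\end{equation}
The scalar matrix $G$ is not $\Lambda$-linear. However, it involves only vertices of type $\diamond$, so all entries of $\partial$ are radical morphisms of projectives. Like $\partial^0$, the map $\partial$ has square zero and becomes exact when $t$ is inverted. Thus $X_\bullet(\omega)$ is a minimal complex in $\Db$.

\begin{ex}
For the string $(2,(\star,\ora1,\ora0,\star))$, the vertex $A_1$ is a target and $B_1$ is a source, so the gluing edge points upwards. Formula \eqref{eq:diff} gives the resolution
\[
P_\star\xrightarrow{\ \left(\begin{smallmatrix}t\\-t\end{smallmatrix}\right)\ }P_+\oplus P_-\xrightarrow{\ (1\ \ 1)\ }P_\star
\]
of the simple module at the vertex $\star$.
\end{ex}

\begin{rmk}
These are the complexes of \cite[\S8.2]{BG}. The orientation rule there reflects the word at its special ends, skips the maximal symmetric subword around an edge, and compares the next two numbers, corrected by $\pm\frac12$ at an end $\star$. The corrected numbers are half our lengths. The three cases listed there for a downward edge say that, at the first difference between $\xi(A_i)$ and $\xi(B_i)$, one meets a source and a target, a longer and a shorter target, or a shorter and a longer source. By \eqref{eq:order} this means $\xi(A_i)>\xi(B_i)$.

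The four terms of \eqref{eq:diff} are the original arrows and the arrows induced by the source rule, the sink rule and their iteration in \cite[\S8.2.3]{BG}, with the same signs. There $J^{-1}$ is replaced by a similar matrix, which amounts to the same base change at every vertex. For the reflection of words and the signs at the ends of $v^\op$, we follow the diagrams and examples of \cite{BG}.
\end{rmk}

\subsection{The classification theorem}

\begin{dfn}\label{dfn:equiv}
\emph{Equivalence} of bands and strings is generated by the following relations.
\begin{enumerate}
\item $(d,w)\approx(d^\op,w^\op)$ and $(d,w,\varepsilon)\approx(d^\op,w^\op,\varepsilon)$.
\item $(d,\varepsilon_1,v^m,\varepsilon_2)\approx(d^\op,\varepsilon_2,(v^\op)^m,\varepsilon_1)$, where $v$ is primitive and $d^\op$ is computed from $(d,v)$.
\item $(d,w,J)\approx(d_1,w_1,J)$. Moreover, $(d,w,J)\approx(d,w^\op,J^{-1})$ if $w$ is asymmetric, and $(d,w,J)\approx(d,w^\op,J)$ if $w$ is symmetric.
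\end{enumerate}
\end{dfn}

This is the relation of \cite[\S8.4]{BG}, with one point made explicit. In (2), the degree $d^\op$ has to be taken from $v$ rather than from $v^m$. Otherwise, for $v=(\diamond,\ora1,\diamond)$ and $m=2$, the two complexes would lie in different degrees.

\begin{thm}\label{thm:main}
Over any field $\kk$, the map $\omega\mapsto X_\bullet(\omega)$ induces a bijection from the equivalence classes of bands and strings to the isomorphism classes of indecomposable objects of $\Db$.
\end{thm}

\section{Proof of the classification theorem}\label{sec:proof}

We list the indecomposable local systems over $\fA_\Lambda$ that come from complexes. Then we check that the complexes $X_\bullet(\omega)$ produce each of them once.

\subsection{Paths and cycles}
The group generated by $r$ and $s$ has finite orbits on $\Omega$. We draw an orbit as a graph, joining $\xi$ to $r\xi$ by an arrow, and $\xi$ to $s\xi\neq\xi$ by a gluing edge. As $r$ has no fixed points, this graph is a cycle, or a path whose two ends are fixed by $s$.

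An indecomposable local system is supported on one orbit. Use its isomorphisms to identify the spaces along that orbit. On a cycle, a local system is then a vector space with an automorphism, the \emph{monodromy}. On a path, it is a vector space with two idempotents, one for each end.

The \emph{type} of $\xi$ is the type of $\xi_0$. We call an orbit \emph{admissible} if all its vertices of type $\star$ are ends. By (F3), the idempotent of a framed representation vanishes in type $\star$ if and only if the support consists of admissible orbits and $\psi_\xi=0$ at each end of type $\star$. The bijections of Proposition~\ref{prp:reduce} and Theorem~\ref{thm:frames} respect direct sums. Hence the indecomposable objects of $\Db$ correspond bijectively to
\begin{equation}\label{eq:list}
\begin{gathered}
\text{indecomposable local systems on admissible orbits,}\\
\text{with idempotent zero at each end of type $\star$.}
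\end{gathered}
\end{equation}

\begin{lem}\label{lem:orbits}
Consider the map $z\mapsto\xi(z)$ on the gluing diagram of a pair $(d,w)$.
\begin{enumerate}
\item Let $w=v^m$ be finite, with $v$ primitive. Then each of the $m$ copies of $v$ or $v^\op$ is mapped isomorphically onto the same admissible path. Admissible paths correspond bijectively to pairs $(d,v)$ with $v$ primitive, up to $(d,v)\sim(d^\op,v^\op)$.
\item Pairs $(d,w)$ with $w$ periodic, up to $(d,w)\sim(d_1,w_1)\sim(d,w^\op)$, correspond bijectively to orbits without vertices of type $\star$. If $w$ is asymmetric, the diagram is mapped isomorphically onto a cycle. If $w$ is symmetric, it is mapped two-to-one onto a path, and is folded at two opposite gluing edges.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An admissible path, read from one of its ends, is the gluing diagram of a pair $(d,v)$, and each vertex is its own itinerary. The other end gives the opposite pair.

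Now let $w$ be any finite word. The map $z\mapsto\xi(z)$ commutes with $r$ and $s$, so its image is an admissible path with end $\xi(B_0)$. Let this path read $(d,v)$ from that end. A walk along the diagram runs back and forth along the path and stops at an end, so $w=v^m$. If also $w=v_1^{m_1}$, then $(d,v_1)$ has the same itinerary $\xi(B_0)$, so $v_1$ is a power of $v$ too. Hence $v$ is the primitive root of $w$. In particular, the readings of admissible paths are exactly the pairs with a primitive word.

(2) The itinerary $\xi=\xi(B_0)$ lists the labels of $B_0,B_1,\dots$. This gives a bijection from the pairs $(d,w)$ to the itineraries with all letters of type $\diamond$, and it preserves the minimal period $\ell$. The pairs $(d_1,w_1)$ and $(d,w^\op)$ correspond to $sr\xi$ and $s\xi$. This proves the first claim. It also shows that $w$ is symmetric if and only if some shift of $\xi$ is fixed by $s$, that is, if and only if the orbit is a path. The shift has two orbits on a cycle and one on a path. So a cycle has $2\ell$ vertices and a path has $\ell$, whereas the diagram has $2\ell$. The remaining claims follow.
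\end{proof}

\subsection{Two idempotents}
The following classification is classical; compare \cite{Ha}. For an operator $Y$ on a space $U$, let $W(Y)$ be $U\oplus U$ with the idempotents
\[
e=\begin{pmatrix}1&Y\\0&0\end{pmatrix},\qquad f=\begin{pmatrix}0&0\\1&1\end{pmatrix}.
\]

\begin{lem}\label{lem:two}
Let $W$ be a finite-dimensional space with idempotents $e,f$, and put $p=e-f$ and $q=e+f-1$. If $(W,e,f)$ is indecomposable, then exactly one of the following holds: $p$ and $q$ are invertible, $p$ is nilpotent, or $q$ is nilpotent.
\begin{enumerate}
\item The indecomposable triples with $p$ and $q$ invertible are the $W(Y)$ with $Y$ indecomposable and $Y$, $1-Y$ invertible. Here $Y$ is unique up to similarity.
\item A triple with $p$ nilpotent is indecomposable if and only if $\ker p$ is a line. It is then determined by $\dim W$ and the eigenvalue of $e$ on this line. The same holds for $q$.
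\end{enumerate}
\end{lem}

\begin{proof}
The operator $p^2=1-q^2$ commutes with $e$ and $f$. Fitting's lemma gives the trichotomy.

(1) We have $qe=fe=fq$ and $pe=(1-f)p$. So $e$, $f$ and $1-f$ are conjugate, and each has rank $\frac12\dim W$. Moreover, $f$ maps $U=eW$ isomorphically onto $fW$, and $eW\cap fW\subseteq\ker p=0$. Thus $W=U\oplus fU\cong W(Y)$ with $Y=efe|_U$. This operator is an additive invariant of the triple. On $W(Y)$ we have $q^2=Y\oplus Y$ and $p^2=1-q^2$, and the claim follows.

(2) If $\ker p$ is a line, then $W$ is indecomposable already under $p$. Conversely, let $W$ be indecomposable with $p^m=0\ne p^{m-1}$. Choose an eigenvector $y$ of $e$ and an eigenvector $\chi$ of the transpose of $e$ with $\chi(p^{m-1}y)\ne0$. The identity
\[
ep+pe=p+p^2
\]
shows that the span of the vectors $p^iy$, and the common kernel of the forms $\chi p^i$, are invariant under $e$ and $p$. They are complementary, because the matrix $(\chi p^{i+j}y)_{0\le i,j<m}$ is anti-triangular and invertible. Hence $y,py,\dots,p^{m-1}y$ is a basis of $W$. By the same identity, the matrix of $e$ in this basis is determined by the eigenvalue on $y$, and it is triangular with diagonal entries alternating between $0$ and $1$. This proves the claim for $p$. Replacing $f$ by $1-f$ exchanges $p$ and $q$.
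\end{proof}

\subsection{The local system of a band or string}
The space $V$ of $X_\bullet(\omega)$ is a sum of multiplicity spaces $E_z$, one for each vertex $z$. On $E_z$ the idempotent $e$ is the scalar $\epsilon_z$, which is $1$ for sign $+$ and $0$ otherwise. Put $V_z=(1+G)E_z$, and identify it with $E_z$ by $1+G$.

By \eqref{eq:diff}, the spaces $V_z$ decompose $V[[u]]$ into bars, whose lengths are those of the arrows. So they split the filtration according to the labels, and $\phi\colon V_z\to V_{rz}$ is the identity matrix. If the $i$-th gluing edge has tail $z$ and head $z'$, then $e$ acts on $V_z\oplus V_{z'}$ by
\begin{equation}\label{eq:block}
\begin{pmatrix}\epsilon_z&(\epsilon_z-\epsilon_{z'})(-1)^{d_i}C_i\\0&\epsilon_{z'}\end{pmatrix},\qquad\epsilon_z-\epsilon_{z'}=\pm1 .
\end{equation}
Since $\xi(z')\le\xi(z)$, the spaces $V_\xi=\bigoplus_{\xi(z)=\xi}V_z$ form a frame of $\FF(X_\bullet(\omega))$. Let $L(\omega)$ be its local system.

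\begin{proof}[Proof of Theorem~\ref{thm:main}]
We show that $\omega\mapsto L(\omega)$ induces a bijection from the equivalence classes onto the isomorphism classes in \eqref{eq:list}. By Lemma~\ref{lem:orbits}, equivalent data have the same orbit, so we may treat one admissible orbit at a time.

\smallskip
\emph{Paths with an end of type $\star$.} Here one idempotent is zero, so the indecomposable local systems have rank one. There is one of them if both ends have type $\star$. Otherwise there are two, distinguished by the value $0$ or $1$ of the other idempotent. By Lemma~\ref{lem:orbits}~(1), these are the local systems of the usual string, respectively the two special strings, which belong to the path up to equivalence.

\smallskip
For the next two cases let $\omega=(d,w,J)$ be a band. Define $T_i\colon V_{A_i}\to V_{B_i}$ as the off-diagonal block of \eqref{eq:block} if the $i$-th edge points upwards, and as its inverse otherwise. Thus $T_i=\pm(-1)^{d_i}$ for $i\ne0$, and $T_0=\pm(-1)^{d_0}J$, with the minus sign exactly for upward edges. Half of the $d_i$ are odd. If there are $\kappa$ upward edges, the composite once around the diagram, from left to right, is therefore
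\begin{equation}\label{eq:mono}
T=(-1)^{\kappa+\ell/2}J .
\end{equation}

\smallskip
\emph{Cycles.} These come from the bands with asymmetric $w$, and $T$ is the monodromy of $L(\omega)$. Shifting $(d,w)$ does not change the sign in \eqref{eq:mono}. Passing to $(d,w^\op)$ reverses the direction of travel and replaces $\kappa$ by $\ell-\kappa$, which has the same parity. Hence equivalent bands have isomorphic local systems. Every band on the given cycle is equivalent to one with a fixed pair $(d,w)$. For this pair, \eqref{eq:mono} produces each indecomposable monodromy exactly once.

\smallskip
\emph{Paths with two ends of type $\diamond$: symmetric bands.} Fix such a path and one of its ends. Let $e$ be the idempotent at this end and $f$ the other one. Let $\omega$ be a band on this path, folded over our end at the $j$-th edge. Both folding edges point downwards. The other $\ell-2$ edges are mirrored in pairs, with top and bottom exchanged, so exactly one edge in each pair points upwards. Thus $\kappa=\ell/2-1$ and $T=-J$.

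The space at our end is $V_{A_j}\oplus V_{B_j}$. By \eqref{eq:block}, $e$ is the identity on $V_{A_j}$ and maps $V_{B_j}$ to $V_{A_j}$ by $T_j^{-1}$. Transport to the other end carries $V_{B_j}$ to $V_{A_{j+\ell/2}}$ along one half of the diagram, and $V_{A_j}$ to $V_{B_{j+\ell/2}}$ along the other half. So $f$ is the identity on $V_{B_j}$ and maps $V_{A_j}$ isomorphically onto $V_{B_j}$. The operator $efe$ on $V_{A_j}$ goes once around the diagram from right to left. Therefore
\[
L(\omega)\cong W(T^{-1})=W(-J^{-1}).
\]
This depends only on $J$, and $1+J^{-1}$ is invertible if and only if $1+J$ is. By Lemma~\ref{lem:orbits}~(2), two bands on the path are equivalent exactly when they have the same $J$. So their classes correspond bijectively to the triples of Lemma~\ref{lem:two}~(1).

\smallskip
\emph{Paths with two ends of type $\diamond$: bispecial strings.} Let the path read $(d,v)$ from our end. Each class of strings on it contains exactly one $\omega=(d,\varepsilon_1,v^m,\varepsilon_2)$. The space at our end has a basis $y_1,\dots,y_m$, with one vector for each copy of $v$ or $v^\op$. Transport along the path keeps the copies separate.

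The edge between the $i$-th and the $(i+1)$-st copy points downwards, so its tail lies in the $i$-th copy. By \eqref{eq:block}, it gives a non-zero entry in position $(i,i+1)$, in $f$ if $i$ is odd and in $e$ if $i$ is even. There are no other off-diagonal entries. The diagonal entries of $e$ and $f$ correspond to the signs $(\varepsilon_1,\varepsilon_2)$ for odd $i$, and to $(-\varepsilon_1,-\varepsilon_2)$ for even $i$.

Consider $p=e-f$ if $\varepsilon_1=\varepsilon_2$, and $q=e+f-1$ otherwise. This operator is strictly upper triangular, with all superdiagonal entries non-zero. So it is nilpotent with kernel $\kk y_1$, and the eigenvalue of $e$ on this line is given by $\varepsilon_1$. As $m$, $\varepsilon_1$ and $\varepsilon_2$ vary, we obtain each indecomposable triple of Lemma~\ref{lem:two}~(2) exactly once.

\smallskip
By the trichotomy in Lemma~\ref{lem:two}, the last two cases are disjoint and together exhaust the indecomposable local systems on the path. All admissible orbits are now accounted for.
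\end{proof}

\begin{thebibliography}{HKK}

\bibitem[BC]{BC} R.~Bennett-Tennenhaus and W.~Crawley-Boevey, \emph{Semilinear clannish algebras}, arXiv:2204.12138.

\bibitem[Bo]{Bo} V.~M.~Bondarenko, \emph{Representations of bundles of semichained sets and their applications}, St.~Petersburg Math. J. \textbf{3} (1992), 973--996.

\bibitem[BD]{BD} I.~Burban and Yu.~Drozd, \emph{Derived categories of nodal algebras}, J. Algebra \textbf{272} (2004), 46--94.

\bibitem[BG]{BG} I.~Burban and W.~Gnedin, \emph{Representation theory of the Gelfand quiver and Harish-Chandra modules for $\mathsf{SL}_2(\mathbb R)$}, arXiv:2604.00274.

\bibitem[CB]{CB} W.~Crawley-Boevey, \emph{Functorial filtrations II: clans and the Gelfand problem}, J. London Math. Soc. (2) \textbf{40} (1989), 9--30.

\bibitem[De]{De} B.~Deng, \emph{On a problem of Nazarova and Roiter}, Comment. Math. Helv. \textbf{75} (2000), 368--409.

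\bibitem[Ge]{Ge} I.~M.~Gelfand, \emph{The cohomology of infinite dimensional Lie algebras; some questions of integral geometry}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), vol.~1, 95--111.

\bibitem[GP]{GP} I.~M.~Gelfand and V.~A.~Ponomarev, \emph{Indecomposable representations of the Lorentz group}, Russian Math. Surveys \textbf{23} (1968), no.~2, 1--58.

\bibitem[HKK]{HKK} F.~Haiden, L.~Katzarkov and M.~Kontsevich, \emph{Flat surfaces and stability structures}, Publ. Math. IH\'ES \textbf{126} (2017), 247--318.

\bibitem[Ha]{Ha} P.~R.~Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. \textbf{144} (1969), 381--389.

\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Parabolic character sheaves II}, Mosc. Math. J. \textbf{4} (2004), 869--896.

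\bibitem[MO]{MO} T.~Matsuki and T.~\=Oshima, \emph{Embeddings of discrete series into principal series}, The orbit method in representation theory, Progr. Math. \textbf{82}, Birkh\"auser, 1990, 147--175.

\bibitem[MW]{MW} B.~Moonen and T.~Wedhorn, \emph{Discrete invariants of varieties in positive characteristic}, Int. Math. Res. Not. (2004), no.~72, 3855--3903.

\bibitem[NR]{NR} L.~A.~Nazarova and A.~V.~Roiter, \emph{A problem of I.~M.~Gelfand}, Funct. Anal. Appl. \textbf{7} (1973), 299--311.

\end{thebibliography}

\end{document}
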